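\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator*{\argmin}{argmin}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\cprob}{c_{\mathrm{prob}}}
\newcommand{\cnoise}{c_{\mathrm{noise}}}
\newcommand{\csignal}{c_{\mathrm{signal}}}
\newcommand{\cerror}{c_{\mathrm{error}}}
\newcommand{\cpoly}{c_{\mathrm{poly}}}
\bibpunct{(}{)}{;}{a}{}{,}

\begin{document}

\begin{center}
{\sc\Large A short proof of the localisation rates for\\ change points in piecewise polynomials}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yu, Chatterjee and Xu showed that a two-step $\ell_0$-penalised procedure recovers the number of change points of a piecewise polynomial signal, and localises each of them at a nearly optimal rate. We give a short proof of their theorem. One comparison of the fitted signal with the true signal yields both the number and the locations of the change points. The same comparison on a subinterval handles the second step. The only outside result used is Hoeffding's inequality.

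The theorem is recovered as published whenever its rates are at least one grid step. Below that scale the published statement can fail, and we prove a corrected form. A separate short argument removes the number of change points from the penalty, the signal strength condition and the first-step rate, as those authors conjectured.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq-model}
  y_i = \theta_i + \varepsilon_i, \qquad \theta_i = f(i/n), \qquad i = 1, \ldots, n,
\end{equation}
with independent, centred, sub-Gaussian errors. There are unknown integers $1 = \eta_0 < \eta_1 < \cdots < \eta_{K+1} = n+1$ such that $f$ agrees with a polynomial of degree at most $r$ on each $[\eta_k/n, \eta_{k+1}/n)$. The task is to recover $K$ and the change points $\eta_1, \ldots, \eta_K$. The degree $r$ is fixed, and everything else may depend on $n$.

Penalised least squares is a classical tool for this task. For piecewise constant signals it is analysed by \citet{yao}, \citet{boysen}, \citet{wang} and \citet{verzelen}, among others, and for continuous piecewise linear signals by \citet{fearnhead} and \citet{zheng}. General degrees are treated by \citet{ycx}, whose Theorem~1 is the subject of this paper. We know of no other proof of that theorem. \citet{gavioli} obtain comparable rates for a different procedure, under further conditions on the signal.

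A neighbouring line of work bounds the $\ell_2$ error of the fitted signal \citep[e.g.][]{birge, boysen, shen}, starting from the basic inequality, which says that the fit scores at least as well as the truth. \citet{lin} observed that a small $\ell_2$ error places an estimated change point near every true one, and they remove the spurious ones by post-processing. We use both ideas. If the penalty term is kept in the basic inequality, then that inequality rules out missed and spurious change points together.

The results are stated in Section~\ref{sec-main}, compared with earlier arguments in Section~\ref{sec-disc}, and proved in the Appendices.

\subsection{The problem setup and the estimator}

From now on, intervals consist of integers in $\{1, \ldots, n\}$, and a \emph{polynomial} is a polynomial of degree at most $r$ evaluated at the points $i/n$. For an interval $I$, let $P_I$ be the orthogonal projection of $\mathbb{R}^I$ onto the polynomials. Let $H(y, I) = \|y_I - P_I y_I\|^2$, with $H(y, \emptyset) = 0$.

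The procedure of \citet{ycx} has two steps. Given $\lambda > 0$, the first finds a partition of $\{1, \ldots, n\}$ into intervals,
\begin{equation}\label{eq-first}
  \widehat{\Pi} \in \argmin_{\Pi} \Big\{\sum_{I \in \Pi} H(y, I) + \lambda |\Pi|\Big\}.
\end{equation}
Write its cells as $[\widetilde{\eta}_k, \widetilde{\eta}_{k+1})$, where $1 = \widetilde{\eta}_0 < \cdots < \widetilde{\eta}_{\widehat{K}+1} = n+1$. The \textbf{initial estimators} are $\widetilde{\eta}_1, \ldots, \widetilde{\eta}_{\widehat{K}}$. For $k = 1, \ldots, \widehat{K}$, the second step sets
\[
  s_k = (\widetilde{\eta}_{k-1} + \widetilde{\eta}_k)/2, \qquad e_k = (\widetilde{\eta}_k + \widetilde{\eta}_{k+1})/2, \qquad I_k = [s_k, e_k),
\]
and returns the \textbf{final estimators}
\begin{equation}\label{eq-second}
  \widehat{\eta}_k \in \argmin_{t \in I_k \setminus \{s_k\}} \big\{H(y, [s_k, t)) + H(y, [t, e_k))\big\}.
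\end{equation}
Ties in \eqref{eq-first} and \eqref{eq-second} may be broken in any way.

\subsection{Main contributions}

Firstly, we prove the localisation theorem from two short lemmas and a count. The original proof uses two propositions and ten lemmas, and divides into cases according to the number of true change points in an estimated cell. Ours has no such cases.

Secondly, we correct the statement at the scale of the grid, where change points need not be identifiable.

Lastly, we show that the first step alone is nearly optimal, with no dependence on $K$. The proof of the main theorem does not use this additional result.

\section{Main Result}\label{sec-main}

\subsection{Measuring the size of a change}

The following quantities are those of \citet{ycx}.

\begin{definition}\label{def-jump}
For $k \in \{1, \ldots, K\}$, write the pieces of $f$ to the left and to the right of $\eta_k/n$ as $\sum_{l=0}^r a_{k,l}(x - \eta_k/n)^l$ and $\sum_{l=0}^r b_{k,l}(x - \eta_k/n)^l$. Set
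\[
  \Delta_k = \min\{\eta_k - \eta_{k-1}, \, \eta_{k+1} - \eta_k\}, \quad
  \kappa_{k,l} = |a_{k,l} - b_{k,l}|, \quad
  \rho_{k,l} = \kappa_{k,l}^2 \Delta_k^{2l+1} n^{-2l}.
\]
The minimal spacing is $\Delta = \min_k \Delta_k$, and the signal strength is $\rho = \min_k \max_l \rho_{k,l}$.
\end{definition}

\subsection{Change point localisation errors}

\begin{assumption}\label{ass}
The data follow \eqref{eq-model} with $K \geq 1$. The $\varepsilon_i$ are independent, with mean zero and $\|\varepsilon_i\|_{\psi_2} \leq \sigma$ for some $\sigma > 0$.\footnote{Here $\|X\|_{\psi_2} = \inf\{t > 0 : \mathbb{E}\exp(X^2/t^2) \leq 2\}$. The bound is misprinted as $\sigma^2$ in the assumption of \citet{ycx}, whose proof uses $\sigma$.}
\end{assumption}

\begin{theorem}\label{thm}
For every $\cprob > 0$ there are positive constants $\cnoise$, $\csignal$ and $\cerror$, depending only on $r$ and $\cprob$, for which the following holds. Suppose that Assumption~\ref{ass} holds, and that
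\begin{equation}\label{eq-snr}
  \lambda = \cnoise K \sigma^2 \log(n) \quad \mbox{and} \quad \rho \geq \csignal \lambda.
\end{equation}
Let $r_k$ be the smallest minimiser of $\{\sigma^2 \log(n)/\rho_{k,l}\}^{1/(2l+1)}$ among the $l$ with $\rho_{k,l} \geq \csignal \lambda$, and let
\[
  \kappa_k = \kappa_{k, r_k}, \qquad
  \gamma_k = \left\{\frac{n^{2r_k} \sigma^2 \log(n)}{\kappa_k^2}\right\}^{1/(2r_k+1)}.
\]
\begin{itemize}
\item[(i)] If $\Delta \geq 4r+2$, then with probability at least $1 - n^{-\cprob}$ we have $\widehat{K} = K$ and, for all $k \in \{1, \ldots, K\}$,
\[
  |\widetilde{\eta}_k - \eta_k| \leq \max\big\{r, \, \cerror K^{1/(2r_k+1)} \gamma_k\big\}, \qquad
  |\widehat{\eta}_k - \eta_k| \leq \max\{r, \, \cerror \gamma_k\}.
\]
\item[(ii)] If $\gamma_k \geq 1$ for all $k$, then the condition on $\Delta$ holds automatically, and $r$ may be deleted from both maxima.
\end{itemize}
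\end{theorem}

The conclusion in (ii) is exactly that of Theorem~1 in \citet{ycx}. Part (i) also covers rates below one grid step, at the price of two amendments. Neither can be omitted.

\begin{remark}[The scale of the grid]\label{rem-grid}
Let $r \geq 1$, fix a large $n$, and let $h = \lfloor n/2 \rfloor$ and $g(x) = x(x-1)\cdots(x-r+1)$. In both examples below, \eqref{eq-snr} holds for all small $\sigma$.

(a) \emph{The bounds fail without the maximum.} Let $\theta_i = 0$ for $i < h$ and $\theta_i = g(i-h)$ for $i \geq h$. This vector arises from a function with a single change point at $h$, and also from one with a single change point at $h+r$. For small $\sigma$, both have $\cerror \gamma_1 < 1$. Without the maximum, the same estimator would equal each of $h$ and $h+r$ with probability above $1/2$.

(b) \emph{The count fails without a spacing condition.} Let $\theta_i = g(i-h+r)$ for $i < h$ and $\theta_i = g(i-h)$ for $i \geq h$. This vector vanishes on $[h-r, h+r)$, so it arises from a function with $K = 2$ change points $h \pm r$ and with $\Delta = 2r$. Take $\varepsilon = 0$, which Assumption~\ref{ass} allows. A single split at $h$ fits exactly, so $\widehat{K} \leq 1$.

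We do not claim that $4r+2$ is the smallest possible spacing for the second step. For the first step the sharp value is $2r+1$; see Remark~\ref{rem-sharp}.
\end{remark}

\noindent\textbf{The idea of the proof.}
Around each $\eta_k$, take a window just wide enough that no single polynomial fits $\theta$ there with squared error $4\lambda$ or less. Suppose that $\widehat{\Pi}$ fails to split $M$ of these windows. Comparing the fit with the truth gives $2M + \widehat{K} - K < 1$. Each of the other windows uses up an estimator, so $\widehat{K} \geq K - M$. The only solution in integers is $M = 0$ and $\widehat{K} = K$.

\subsection{Removing the number of change points}

\citet[Section~3.1]{ycx} conjectured that the factor $K$ and the second step are both unnecessary. For $r = 0$ this was known from \citet{wang}. It holds for every degree.

\begin{theorem}\label{thm-free}
For every $\cprob > 0$ there is a constant $C$, depending only on $r$ and $\cprob$, for which the following holds. Suppose that Assumption~\ref{ass} holds, and that
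\[
  \lambda \geq C\sigma^2 \log(n), \qquad \rho \geq C\lambda, \qquad \Delta \geq C.
\]
Define $r_k$ and $\kappa_k$ as in Theorem~\ref{thm}, with $\csignal = C$. Then with probability at least $1 - n^{-\cprob}$ we have $\widehat{K} = K$ and, for all $k \in \{1, \ldots, K\}$,
\[
  |\widetilde{\eta}_k - \eta_k| \leq \max\big\{r, \, C (n^{2r_k} \lambda/\kappa_k^2)^{1/(2r_k+1)}\big\}.
\]
\end{theorem}

\section{Discussions}\label{sec-disc}

\subsection{Comparisons with Yu et al.\ (2022)}

The original proof follows the scheme of \citet{wang}. It first develops inequalities for the gain from splitting an interval. It then modifies $\widehat{\Pi}$ in four ways, to treat a cell with three or more true change points, a cell with two, a cell with one, and adjacent cells with none. A matching argument gives $K+1 \leq |\widehat{\Pi}| \leq 3(K+1)$. A fifth comparison, with the true partition, gives $\widehat{K} = K$. A further lemma treats the second step.

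That fifth comparison passes to the common refinement of the two partitions, and so discards the approximation error of $\widehat{\Pi}$. We retain this error as the first term of \eqref{eq-key}. The four modifications, the preliminary bound on $|\widehat{\Pi}|$ and the inequalities for the gain are then not needed.

The noise event in Lemma~\ref{lem-noise} is theirs, and Lemma~\ref{lem-window} corresponds to their lower bound on the gain. They derive these from the Hanson--Wright inequality and from a lemma of \citet{shen}, which is essentially \eqref{eq-gram}. We prove both directly. Also, their second step assumes initial errors below $\Delta/5$, whereas their first-step bound gives only a fraction of $\Delta_k$. We work with the local spacings throughout.

\subsection{Comparisons with Zheng et al.\ (2022)}

Placing a window around each true change point and comparing with the truth is also the strategy of \citet{fearnhead} and \citet{zheng}. Theirs are the closest earlier arguments to ours. \citet{zheng} cut the data into $2K+1$ regions and require five tail bounds, for fits with too many, too few or the right number of changes in a region. They verify these separately for changes in mean, changes in slope and spikes. In our proof the noise is removed once, by \eqref{eq-basic}, before any window is considered. What remains is a sum of squares, so the regions between the windows need no analysis, and neither do the windows that contain too many estimators.

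\appendix

\section{Summary}

Appendix~\ref{sec-prep} contains the two lemmas, and Appendix~\ref{sec-proof} deduces Theorem~\ref{thm}. Appendix~\ref{sec-free} is needed only for Theorem~\ref{thm-free}.

\section{Preparatory Results}\label{sec-prep}

Write $\langle u, v\rangle_I = \sum_{i \in I} u_i v_i$ and $\|v\|_I^2 = \langle v, v\rangle_I$. A vector has \emph{at most $N$ pieces} on $I$ if $I$ splits into at most $N$ intervals, on each of which the vector is a polynomial. The excess loss of $v$ over the truth is
\[
  L_I(v) = \|y - v\|_I^2 - \|y - \theta\|_I^2 = \|v - \theta\|_I^2 - 2\langle \varepsilon, v - \theta\rangle_I.
\]
We omit the subscript when $I = \{1, \ldots, n\}$.

\begin{lemma}[The noise]\label{lem-noise}
Under Assumption~\ref{ass}, there is $c_0 \geq 1$, depending only on $r$ and $\cprob$, such that with $\tau = c_0 \sigma^2 \log(n)$ the event
\[
  \mathcal{M} = \big\{\|P_I \varepsilon_I\|^2 \leq \tau \mbox{ for all intervals } I\big\}
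\]
has probability at least $1 - n^{-\cprob}$. On $\mathcal{M}$, whenever $v - \theta$ has at most $N$ pieces on an interval $I$,
\begin{equation}\label{eq-basic}
  L_I(v) \geq \tfrac{1}{2}\|v - \theta\|_I^2 - 2N\tau.
\end{equation}
\end{lemma}

\begin{proof}
Hoeffding's inequality \citep[Theorem~2.6.3]{vershynin} states that $\mathbb{P}(\langle w, \varepsilon\rangle^2 \geq t) \leq 2\exp(-ct/\sigma^2)$ for each unit vector $w$ and each $t \geq 0$, where $c > 0$ is absolute. In an orthonormal basis, $\|P_I \varepsilon_I\|^2$ is a sum of at most $r+1$ such squares. A union bound gives $\mathbb{P}(\mathcal{M}^c) \leq 2(r+1) n^{2 - cc_0/(r+1)}$. Since $n \geq 2$, this is at most $n^{-\cprob}$ for large $c_0$.

Both sides of \eqref{eq-basic} add over pieces, so we may assume that $N = 1$. Then $u = v - \theta$ is a polynomial on $I$, so $|\langle \varepsilon, u\rangle_I| = |\langle P_I \varepsilon_I, u\rangle_I| \leq \sqrt{\tau}\|u\|_I$. Hence $L_I(v) \geq \|u\|_I^2 - 2\sqrt{\tau}\|u\|_I \geq \|u\|_I^2/2 - 2\tau$.
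\end{proof}

\begin{lemma}[The signal]\label{lem-window}
There is $\cpoly \in (0, 1]$, depending only on $r$, with the following property. For $k \in \{1, \ldots, K\}$ and $t > 0$, let
\begin{align*}
  d_k(t) &= \max\Big\{r, \, \Big\lfloor \big\{t n^{2r_k}/(\cpoly \kappa_k^2)\big\}^{1/(2r_k+1)} \Big\rfloor\Big\}, \\
  W_k(t) &= [\eta_k - d_k(t) - 1, \, \eta_k + d_k(t)].
\end{align*}
If $d_k(t) < \Delta_k$, then $\|\theta - p\|_{W_k(t)}^2 > t$ for every polynomial $p$.
\end{lemma}

\begin{proof}
Let $Z_m$ be either $\{0, \ldots, m-1\}$ or $\{-m, \ldots, -1\}$. Consider the Gram matrix of $1, x, \ldots, x^r$ under the uniform distribution on $Z_m/m$. It is positive definite for each $m \geq r+1$, because a nonzero polynomial has at most $r$ roots. As $m \to \infty$, it converges to the Gram matrix on the real interval $[0,1]$ or $[-1,0]$, which is also positive definite. The eigenvalues of all these matrices are therefore at least $2\cpoly$, for some $\cpoly \in (0,1]$. That is,
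\begin{equation}\label{eq-gram}
  \sum_{j \in Z_m} \Big\{\sum_{l=0}^r \beta_l (j/m)^l\Big\}^2 \geq 2\cpoly m \sum_{l=0}^r \beta_l^2, \qquad m \geq r+1, \ \beta \in \mathbb{R}^{r+1}.
\end{equation}
Write $p(x) = \sum_l \alpha_l (x - \eta_k/n)^l$ and take $m = d_k(t) + 1 \leq \Delta_k$. Apply \eqref{eq-gram} to each half of $W_k(t)$, keeping only the term $l = r_k$:
\begin{align*}
  \|\theta - p\|_{W_k(t)}^2
  &\geq 2\cpoly m (m/n)^{2r_k} \big\{(a_{k,r_k} - \alpha_{r_k})^2 + (b_{k,r_k} - \alpha_{r_k})^2\big\} \\
  &\geq \cpoly \kappa_k^2 m^{2r_k+1} n^{-2r_k} > t. \qedhere
\end{align*}
\end{proof}

A change point at $s$ separates $s-1$ from $s$. It therefore splits the window $W_k(t)$ if and only if $|s - \eta_k| \leq d_k(t)$.

\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

Take any $\cnoise \geq 9c_0$ and any $\csignal \geq 4(4r+6)^{2r+1}/\cpoly$, and set $\cerror = \max\{r, 4\cnoise/\cpoly\}$. The inequality $\rho_{k,r_k} \geq \csignal\lambda$ gives $\Delta_k \geq (4r+6)\gamma_k$, so (ii) follows from (i). For (i), it suffices to show that on $\mathcal{M}$,
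\[
  \widehat{K} = K, \qquad |\widetilde{\eta}_k - \eta_k| \leq d_k(4\lambda), \qquad |\widehat{\eta}_k - \eta_k| \leq d_k(12\tau).
\]

Write $d_k = d_k(4\lambda)$ and $W_k = W_k(4\lambda)$. Since $\rho_{k,r_k} \geq \csignal\lambda$, either $d_k = r$ or $1 \leq d_k \leq \Delta_k/6$. Either way,
\begin{equation}\label{eq-space}
  4d_k + 2 \leq \Delta_k.
\end{equation}
In particular, the windows $W_k$ are disjoint and Lemma~\ref{lem-window} applies to them.

\subsection{The initial estimators}\label{sec-initial}

Let $\widetilde{\theta}$ be the least squares fit on $\widehat{\Pi}$. Comparing it with $\theta$ on the true partition gives $L(\widetilde{\theta}) + \lambda(\widehat{K} - K) \leq 0$. The difference $\widetilde{\theta} - \theta$ has at most $\widehat{K} + K + 1$ pieces. With $\mu = \lambda - 2\tau$, inequality \eqref{eq-basic} and $\lambda \geq 9K\tau$ therefore give
\begin{equation}\label{eq-key}
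  \tfrac{1}{2}\|\widetilde{\theta} - \theta\|^2 + \mu(\widehat{K} - K) \leq (4K+2)\tau < \mu.
\end{equation}

Let $M$ be the number of windows $W_k$ that no initial estimator splits. On each of them $\widetilde{\theta}$ is a polynomial, so $\|\widetilde{\theta} - \theta\|^2 \geq 4\lambda M \geq 4\mu M$ by Lemma~\ref{lem-window}. Dividing \eqref{eq-key} by $\mu$, we obtain
\[
  M + \{\widehat{K} - (K - M)\} < 1.
\]
The other $K - M$ windows are split by distinct estimators, so both terms on the left are nonnegative integers. Hence both vanish. Thus $\widehat{K} = K$ and every window is split by exactly one estimator. Since the estimators are ordered, $|\widetilde{\eta}_k - \eta_k| \leq d_k$ for every $k$.

\subsection{The final estimators}

Set $d_0 = d_{K+1} = 0$, fix $k$, and let $D = \max\{d_{k-1}, d_k\}$. The point $s_k$ is within $D$ of $(\eta_{k-1} + \eta_k)/2$, and $\eta_k - \eta_{k-1} \geq 4D + 2$ by \eqref{eq-space}. Thus $\eta_{k-1} < s_k \leq \eta_k - d_k - 1$. In the same way $\eta_k + d_k + 1 \leq e_k < \eta_{k+1}$. As $12\tau \leq 4\lambda$, it follows that
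\[
  W_k(12\tau) \subset W_k \subset I_k \subset [\eta_{k-1}, \eta_{k+1}).
\]

Let $\widehat{\theta}$ be the least squares fit on $I_k$ with a split at $\widehat{\eta}_k$. Since $\eta_k$ is a candidate in \eqref{eq-second}, we have $L_{I_k}(\widehat{\theta}) \leq 0$. The difference $\widehat{\theta} - \theta$ has at most three pieces on $I_k$, so \eqref{eq-basic} gives $\|\widehat{\theta} - \theta\|_{I_k}^2 \leq 12\tau$. By Lemma~\ref{lem-window}, $\widehat{\theta}$ is not a polynomial on $W_k(12\tau)$. Hence $|\widehat{\eta}_k - \eta_k| \leq d_k(12\tau)$, and the theorem is proved. \qed

\begin{remark}[The spacing in the first step]\label{rem-sharp}
The claims about $\widehat{K}$ and $\widetilde{\eta}_k$ need only $\Delta \geq 2r+1$. Double $\csignal$ and take $d_k = d_k(8\lambda)$, so that $2d_k < \Delta_k$. No estimator then splits two windows, and no index lies in more than two. Thus $\|\widetilde{\theta} - \theta\|^2 \geq 4\lambda M$ still holds, and the count in Appendix~\ref{sec-initial} is unchanged. By Remark~\ref{rem-grid}(b), this spacing is sharp.
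\end{remark}

\section{Proof of Theorem~\ref{thm-free}}\label{sec-free}

We now apply \eqref{eq-basic} locally. The splitting and merging of cells below follow \citet{wang} and \citet{ycx}. The additional step is to extend a fitted polynomial to a whole true segment. Reusing a fit on a larger interval also appears, for computational purposes, in \citet{qian}.

We work on $\mathcal{M}$. Let $\delta \in (0, 1/10]$, depending only on $r$, be as chosen in Step~3. In this section $d_k = d_k(12\lambda)$, $W_k = W_k(12\lambda)$ and $u = \widetilde{\theta} - \theta$. For sufficiently large $C \geq 12/\cpoly$, the hypotheses give
\[
  \tau \leq \delta\lambda \quad \mbox{and} \quad r + 1 \leq d_k + 1 \leq \delta\Delta_k.
\]
The windows are disjoint, so it suffices to show that each is split and that $\widehat{K} \leq K$. Recall that $(\widehat{\Pi}, \widetilde{\theta})$ minimises $L(v) + \lambda|\Pi|$ over all pairs $(\Pi, v)$ in which $v$ is a polynomial on each cell of $\Pi$.

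\medskip
\noindent\textbf{Step 1: every window is split.}
Suppose that a cell $I \in \widehat{\Pi}$ is split by $j \geq 0$ true change points. Replacing $\widetilde{\theta}$ by $\theta$ on $I$ adds $j$ cells, so $L_I(\widetilde{\theta}) \leq j\lambda$. By \eqref{eq-basic},
\[
  \|u\|_I^2 \leq 2j\lambda + 4(j+1)\tau \leq (3j+1)\lambda.
\]
The cell contains at least $j-2$ whole windows, so Lemma~\ref{lem-window} gives $12(j-2) \leq 3j+1$. Hence $j \leq 2$ and $\|u\|_I^2 \leq 7\lambda$. By Lemma~\ref{lem-window} again, no cell contains a whole window.

\medskip
\noindent\textbf{Step 2: one fitted polynomial is accurate on each true segment.}
Fix $k \in \{0, \ldots, K\}$ and let $S = [\eta_k, \eta_{k+1})$. Suppose that the union $T$ of two adjacent cells lies in $S$. Replacing $\widetilde{\theta}$ by $\theta$ on $T$ saves a cell, so $-4\tau \leq L_T(\widetilde{\theta}) \leq -\lambda$, which is false. Thus at most three cells meet $S$, and one of them, $J_k$, meets it in an interval $A$ of size $m \geq |S|/3$.

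If $J_k$ extends past an end of $S$, then it contains the half of the window at that end which lies in $S$. By Step~1 it cannot contain all of the other half. Hence
\[
  |J_k \setminus S| \leq 2\delta|S| \leq 6\delta m \quad \mbox{and} \quad |J_k \cup S| \leq 4m.
\]
Let $p_k$ be the polynomial fitted on $J_k$, and let $q$ be $p_k$ minus the true polynomial of $S$. Expand $q_i$ in powers of $(i - \min A)/m$, which has absolute value at most $4$ on $J_k \cup S$. As $m \geq r+1$, \eqref{eq-gram} and the Cauchy--Schwarz inequality give
\[
  q_i^2 \leq C_1 \|q\|_A^2/m, \qquad i \in J_k \cup S,
\]
with $C_1$ depending only on $r$. The residual $\varepsilon - u$ is orthogonal to $q$ on $J_k$, and $u = q$ on $A$. Therefore
\begin{align*}
  \|q\|_A^2 = \langle \varepsilon, q\rangle_{J_k} - \langle u, q\rangle_{J_k \setminus S}
  &\leq \sqrt{\tau}\,\|q\|_{J_k} + \sqrt{7\lambda}\,\|q\|_{J_k \setminus S} \\
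  &\leq (2 + \sqrt{42})\sqrt{C_1\delta\lambda}\,\|q\|_A.
\end{align*}
It follows that $\|q\|_S^2 \leq 3C_1\|q\|_A^2 \leq 243 C_1^2 \delta\lambda$. With $C_2 = 486C_1^2 + 1$, every interval $B \subset S$ thus satisfies
\begin{equation}\label{eq-extend}
  L_B(p_k) = \|q\|_B^2 - 2\langle \varepsilon, q\rangle_B \leq 2\|q\|_B^2 + \tau \leq C_2\delta\lambda.
\end{equation}

\medskip
\noindent\textbf{Step 3: there are no spurious estimators.}
Take $\delta = 1/(2C_2 + 10)$, and choose $i_k \in J_k \cap [\eta_k, \eta_{k+1})$ for $k = 0, \ldots, K$. For $k \geq 1$, suppose that $N$ initial estimators split $T = [i_{k-1}, i_k]$. Replace them by the single point $\eta_k$, using $p_{k-1}$ to its left and $p_k$ to its right. No change point is created at the ends of $T$, since $\widetilde{\theta}$ already uses these polynomials there. As $u$ has at most $N+2$ pieces on $T$, \eqref{eq-basic}, optimality and \eqref{eq-extend} give
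\[
  N\lambda - 2(N+2)\delta\lambda \leq N\lambda + L_T(\widetilde{\theta}) \leq \lambda + 2C_2\delta\lambda.
\]
By the choice of $\delta$, this forces $N \leq 1$.

Finally, suppose that $N$ initial estimators split $[1, i_0]$. Replacing $\widetilde{\theta}$ there by $p_0$ gives $N - 2(N+1)\delta \leq C_2\delta$, so $N = 0$. The same holds on $[i_K, n]$. Hence $\widehat{K} \leq K$. \qed

\end{document}
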